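\documentclass[letterpaper, 11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumitem}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proofsketch}{\noindent\textit{Proof Sketch.}}{\hfill$\square$\medskip}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Ms}{M_{\star}}
\newcommand{\stepa}[1]{\overset{\mathrm{(a)}}{#1}}
\newcommand{\stepb}[1]{\overset{\mathrm{(b)}}{#1}}
\newcommand{\stepc}[1]{\overset{\mathrm{(c)}}{#1}}

\title{Exact matching rates in random bipartite markets: an elementary proof}
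\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the variational formula of Ameen, Sentenac and Yu~\cite{ASY26} for the matching rate of a sparse bipartite stochastic block model. We make the number of agents Poisson, differentiate the expected size of a maximum matching in the model parameters, and integrate along two paths, one for each bound. The argument stays on finite graphs, and the only result it takes from matching theory is Berge's lemma on augmenting paths. It covers any finite number of types and gives an explicit error of order $n^{-1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A platform that matches supply with demand can often influence which pairs are compatible, for instance by making some of its agents more flexible. Any comparison of such designs starts from the same question: \emph{given the mix of agent types on the two sides, what fraction of a large market can be matched?}

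Ameen, Sentenac and Yu~\cite{ASY26} answer this question for the following random graph $G_n$. There are $n$ supply nodes, whose types are drawn independently from a distribution $\mathbf{p}=(p_x)$ on a finite set $\calX$, and $n$ demand nodes, whose types are drawn independently from a distribution $\mathbf{q}=(q_y)$ on a finite set $\calY$. Given the types, each supply--demand pair of types $(x,y)$ is an edge with probability $c_{xy}/n$, independently of the other pairs. Here $\mathbf{C}=[c_{xy}]$ is a fixed non-negative matrix, and $n\ge c\triangleq\max_{x,y}c_{xy}$. In~\cite{ASY26} each side has two types, regular and flexible.

Write $\Ms(G)$ for the number of edges in a maximum matching of $G$. The main theorem of~\cite{ASY26} expresses the limit of $\Ms(G_n)/n$ through a finite-dimensional maximization, and their comparisons of flexibility allocations are all deduced from it. Its proof passes to the local weak limit, truncates the degrees, invokes the theory of matchings on infinite graphs from~\cite{BLS13}, and then analyzes the largest solution of a recursive distributional equation.

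\paragraph{Contributions.}
We prove the formula without any of these steps. Call a node \emph{free} if some maximum matching misses it. A new agent enlarges the maximum matching exactly when it has a free neighbor, and a free node stays free when more agents join its own side. In a market with Poisson numbers of agents, the first fact gives the derivatives of the expected matching size, and the two facts together give two inequalities between these derivatives. Integrating the inequalities yields the two halves of the formula. We never have to determine how many nodes are free, or to show that this number concentrates.

\paragraph{Organization.}
Section~\ref{sec:results} states the theorem, and Section~\ref{sec:related} discusses earlier work and the ideas we borrow from it. Section~\ref{sec:analysis} contains the proof. The appendices list the notation and verify one standard estimate for Poisson variables.

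\subsection{Main Results}\label{sec:results}

The theorem below places no restriction on $\mathbf{p}$, $\mathbf{q}$ or $\mathbf{C}$; in particular, any of their entries may vanish.

\begin{theorem}\label{thm:main}
Set $M_y\triangleq\sum_x c_{xy}\,p_x$ and $\eta\triangleq 1-\max_{t\in[0,1]^{\calY}}F(t)$, where
\begin{align}\label{eq:F}
    F(t)\triangleq\sum_{x}p_x\exp\bigg(-\sum_{y}c_{xy}\,q_y\,e^{-M_yt_y}\bigg)
    +\sum_{y}q_y\,e^{-M_yt_y}(1+M_yt_y)-1 .
\end{align}
Then $\Ms(G_n)/n\to\eta$ in probability as $n\to\infty$. More precisely, for all $n\ge c$ and $u>0$,
\begin{align}
    \big|\E[\Ms(G_n)]-n\eta\big| &\le (4c+2)\sqrt n+c^2/2 , \label{eq:mean}\\
    \Prob\Big(\big|\Ms(G_n)-\E[\Ms(G_n)]\big|\ge u\sqrt n\Big) &\le 2e^{-u^2}. \label{eq:conc}
\end{align}
\end{theorem}

\begin{proofsketch}
We first replace $G_n$ by a market with Poisson numbers of agents. For the lower bound, we grow this market from size $0$ to size $n$ while scaling down the edge probabilities. Up to a small error, the expected matching size grows at a rate of at least $1-F$, evaluated at a random point and averaged. This rate is at least $\eta$, whatever the law of that point. For the upper bound, we fix $t$, start from a market without supply, and let both sides arrive at rates chosen according to $t$. Convexity then shows that the expected fraction of unmatched demand ends up at least $F(t)$.
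\end{proofsketch}

\begin{remark}
For $\calX=\calY=\{1,2\}$, the convergence in Theorem~\ref{thm:main} is exactly \cite[Theorem~1]{ASY26}. The estimate~\eqref{eq:mean} adds a rate that does not depend on the number of types. The dominance theorems of~\cite{ASY26} are applications of the formula, and we do not revisit them.
\end{remark}

\subsection{Related Literature}\label{sec:related}

\paragraph{Algorithmic analyses.}
Karp and Sipser~\cite{KS81} found the matching rate of sparse Erd\H{o}s--R\'enyi graphs by tracking a leaf-removal algorithm. Their analysis was sharpened in~\cite{AFP98} and adapted to bipartite graphs with given degrees in~\cite{BG15}. It is also one of the tools of Freund, Martin and Zhao~\cite{FMZ24}, who introduced the flexibility model. For general block models the algorithm is not asymptotically optimal~\cite{BCSS24}.

\paragraph{Local weak convergence.}
Bordenave, Lelarge and Salez~\cite{BLS13} construct the monomer--dimer model on infinite graphs and take its zero-temperature limit. They obtain a variational formula for general degree distributions, which contains the limit in Theorem~\ref{thm:main} when each side has one type; see also~\cite{Lel14} for a treatment by belief propagation. The extension to two types per side is due to~\cite{ASY26}. That method applies to every graph sequence with the appropriate local limit, whereas ours uses the independence of the edges. Like the recursion in~\cite{BLS13}, our Lemma~\ref{lmm:sandwich} looks two steps away from a node.

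\paragraph{Cavity method and interpolation.}
The closest work in method concerns the rank of sparse random matrices~\cite{ACGM20,CG18,CEGHR23}. Our overall plan is that of Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien~\cite{CG18,CEGHR23}, who treat matrices with prescribed degrees and no types. They bound the rank from below by the Aizenman--Sims--Starr scheme~\cite{ASS03}, and from above by the interpolation method (see~\cite{GT02,BGT13}). Our two paths are continuous versions of these two steps, and treating them as differential inequalities is in the spirit of~\cite{Mou21}. The rank proofs need a random perturbation, called pinning, to remove short linear relations. Here no perturbation is needed: the second inequality of Lemma~\ref{lmm:sandwich} obtains the required one-sided estimate from monotonicity and Poisson thinning. To our knowledge, this step is new.

\paragraph{Classical tools.}
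The free nodes form one of the classes of the Gallai--Edmonds and Dulmage--Mendelsohn decompositions~\cite{LP86}, although we use neither structure theorem. Lemma~\ref{lmm:free} is classical; its second part is a case of Shapley's theorem that agents on the same side of an assignment market are substitutes~\cite{Sha62}. The calculations in Lemma~\ref{lmm:derivatives} are instances of the Mecke and Margulis--Russo formulas (see~\cite{LP17}). We prove both lemmas directly.

\section{Analysis for the matching rate formula}\label{sec:analysis}

We work with a version of the model in which the number of agents of each type can be varied continuously.

\begin{definition}[Poisson market]\label{def:poisson}
Let $P\in[0,\infty)^{\calX}$, $Q\in[0,\infty)^{\calY}$ and $\theta>0$. The random graph $G\sim\calG(P,Q,\theta)$ has $\Pois(P_x)$ supply nodes of type $x$ and $\Pois(Q_y)$ demand nodes of type $y$, all these counts being independent. Each pair of types $(x,y)$ is an edge independently with probability $1-e^{-\theta c_{xy}}$. We set
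\[
    f(P,Q,\theta)\triangleq\E[\Ms(G)] .
\]
\end{definition}

\paragraph{Proof strategy.}
Section~\ref{sec:proof-main} reduces Theorem~\ref{thm:main} to an estimate for $f$ (Proposition~\ref{prop:poisson}) by a routine coupling. Section~\ref{sec:proof-poisson} proves that estimate: we compute the derivatives of $f$ (Lemma~\ref{lmm:derivatives}), compare them (Lemma~\ref{lmm:sandwich}), and integrate.

\paragraph{Notation.}
The types of a supply node $v$ and a demand node $w$ are $x(v)$ and $y(w)$. Removing a node $v$ from $G$ leaves the graph $G-v$, so $v$ is free in $G$ if and only if $\Ms(G-v)=\Ms(G)$. To \emph{attach} a node means to add it to the graph and draw its edges independently as in Definition~\ref{def:poisson}.

It is convenient to write $F$ in the variables $r_y=M_yt_y$. For $r\in[0,\infty)^{\calY}$, let
\[
    \Phi(r)\triangleq\sum_x p_x\exp\bigg(-\sum_y c_{xy}\,q_y\,e^{-r_y}\bigg)+\sum_y q_y\,e^{-r_y}(1+r_y)-1 .
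\]
Since $\partial\Phi/\partial r_y\le q_y\,e^{-r_y}(M_y-r_y)$, replacing $r_y$ by $\min(r_y,M_y)$ does not decrease $\Phi$. Hence
\begin{align}\label{eq:max}
    \max_{r\in[0,\infty)^{\calY}}\Phi(r)=\max_{t\in[0,1]^{\calY}}F(t)=1-\eta .
\end{align}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

The theorem rests on the following estimate, which is proved in Section~\ref{sec:proof-poisson}.

\begin{proposition}\label{prop:poisson}
For every $n>0$,
\[
    n\eta-4c\sqrt n\;\le\; f(n\mathbf{p},n\mathbf{q},1/n)\;\le\; n\eta .
\]
\end{proposition}

We turn $G_n$ into a Poisson market in two moves. First, lower each edge probability from $c_{xy}/n$ to $1-e^{-c_{xy}/n}$. The difference is at most $c^2/(2n^2)$, so at most $c^2/2$ edges are deleted in expectation. Second, draw independent $N,N'\sim\Pois(n)$, and delete the last nodes or attach new ones, with types drawn from $\mathbf{p}$ and $\mathbf{q}$, until the two sides have sizes $N$ and $N'$. This involves $\E|N-n|+\E|N'-n|\le2\sqrt n$ nodes in expectation. The resulting graph has law $\calG(n\mathbf{p},n\mathbf{q},1/n)$. Each edge or node changes $\Ms$ by at most one, so Proposition~\ref{prop:poisson} gives~\eqref{eq:mean}.

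For~\eqref{eq:conc} we use the bounded differences inequality~\cite{McD89}: if a function $X$ of $m$ independent variables changes by at most one when any single variable is changed, then $\Prob(|X-\E X|\ge z)\le2e^{-2z^2/m}$. The graph $G_n$ is determined by $m=2n$ independent variables. These are the type of each demand node and, for each supply node, its type together with the $n$ uniform variables that decide its edges. Changing one variable affects only the edges at one node, and so changes $\Ms$ by at most one. This proves~\eqref{eq:conc}. Convergence in probability follows from~\eqref{eq:mean} and~\eqref{eq:conc}. \qed

\subsection{Proof of Proposition~\ref{prop:poisson}}\label{sec:proof-poisson}

The first lemma holds all the combinatorics that we need.

\begin{lemma}\label{lmm:free}
Let $v$ be a node of a finite bipartite graph $G$.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
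    \item If some neighbor of $v$ is free in $G-v$, then $\Ms(G)=\Ms(G-v)+1$. Otherwise $v$ is free in $G$.
    \item If a node $w$ on the same side as $v$ is free in $G-v$, then $w$ is free in $G$.
\end{enumerate}
\end{lemma}

Define
\[
    L_x(G)\triangleq\theta\sum_{\text{free demand nodes }w}c_{x\,y(w)},
    \qquad
    R_y(G)\triangleq\theta\sum_{\text{free supply nodes }v}c_{x(v)\,y}.
\]
By Lemma~\ref{lmm:free}(i), a node attached to $G$ is free in the enlarged graph exactly when it has no edge to a free node of $G$. Therefore
\begin{align}\label{eq:attach}
    \Prob(\text{the attached node is free}\mid G)=
    \begin{cases}
        e^{-L_x(G)} & \text{for a supply node of type }x,\\
        e^{-R_y(G)} & \text{for a demand node of type }y.
    \end{cases}
\end{align}
We omit the argument $G$ when $G\sim\calG(P,Q,\theta)$. These random variables determine the derivatives of $f$.

\begin{lemma}\label{lmm:derivatives}
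The function $f$ is continuously differentiable, with
\[
    \frac{\partial f}{\partial P_x}=1-\E\big[e^{-L_x}\big],
    \qquad
    \frac{\partial f}{\partial Q_y}=1-\E\big[e^{-R_y}\big],
    \qquad
    \theta\,\frac{\partial f}{\partial\theta}=\sum_y Q_y\,\E\big[R_y\,e^{-R_y}\big].
\]
\end{lemma}

The last lemma lets us eliminate $L_x$. Apart from an error term, its two bounds differ only in where the expectation is taken.

\begin{lemma}\label{lmm:sandwich}
Suppose that $\theta\sum_yQ_y\le1$, and let $Z_x\triangleq\theta\sum_y c_{xy}\,Q_y\,e^{-R_y}$. Then, for every $x$,
\[
    e^{-\E[Z_x]}\;\le\;\E\big[e^{-L_x}\big]\;\le\;\E\big[e^{-Z_x}\big]+2c\sqrt\theta .
\]
\end{lemma}

We now deduce the proposition. Both paths below satisfy $\theta\sum_yQ_y\le1$.

\paragraph{Lower bound.}
Let $g(s)\triangleq f(s\mathbf{p},s\mathbf{q},1/s)$ for $s>0$. On this path $Z_x=\sum_yc_{xy}\,q_y\,e^{-R_y}$. With $R=(R_y)_{y\in\calY}$, we get
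\begin{align*}
    g'(s)&\stepa{=}2-\sum_xp_x\,\E\big[e^{-L_x}\big]-\sum_yq_y\,\E\big[e^{-R_y}(1+R_y)\big]\\
    &\stepb{\ge}1-\E[\Phi(R)]-\frac{2c}{\sqrt s}
    \;\stepc{\ge}\;\eta-\frac{2c}{\sqrt s}\,,
\end{align*}
where (a) is Lemma~\ref{lmm:derivatives} and the chain rule, (b) is the second inequality of Lemma~\ref{lmm:sandwich}, and (c) is~\eqref{eq:max}. Since $g\ge0$, integrating over $(0,n]$ gives $g(n)\ge n\eta-4c\sqrt n$.

\paragraph{Upper bound.}
Fix $r\in[0,\infty)^{\calY}$, and set
\[
    z_y^\star\triangleq q_y\,e^{-r_y},
    \qquad
    \sigma_y\triangleq\sum_xp_x\,c_{xy}\exp\bigg(-\sum_{y'}c_{xy'}\,z^\star_{y'}\bigg)\ge0 .
\]
With this choice of $\sigma$, the convex function
\[
    \Psi(z)\triangleq\sum_xp_x\exp\bigg(-\sum_yc_{xy}\,z_y\bigg)+\sum_y\sigma_y\,z_y-1
\]
has zero gradient at $z^\star$, and so is minimized there. For $s\in[0,1]$, consider the path
\[
    P_x(s)=s\,n\,p_x,\qquad Q_y(s)=n\,q_y\,e^{-(1-s)\sigma_y},\qquad\theta=1/n .
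\]
Let $h(s)\triangleq\frac1n\big(\sum_yQ_y(s)-f(P(s),Q(s),1/n)\big)$ be the expected number of unmatched demand nodes divided by $n$, and let $z_y(s)\triangleq\frac1nQ_y(s)\,\E[e^{-R_y}]$. Note that $Q_y'=\sigma_yQ_y$ and $\E[Z_x]=\sum_yc_{xy}\,z_y(s)$. Lemma~\ref{lmm:derivatives} and the first inequality of Lemma~\ref{lmm:sandwich} thus give
\[
    h'(s)=\sum_y\sigma_y\,z_y(s)+\sum_xp_x\,\E\big[e^{-L_x}\big]-1\;\ge\;\Psi(z(s))\;\ge\;\Psi(z^\star).
\]
At $s=0$ there is no supply, so $h(0)=\sum_yq_y\,e^{-\sigma_y}$. Hence
\[
    h(1)\ge h(0)+\Psi(z^\star)
    =\sum_xp_x\exp\bigg(-\sum_yc_{xy}\,q_y\,e^{-r_y}\bigg)+\sum_yq_y\big(e^{-\sigma_y}+\sigma_y\,e^{-r_y}\big)-1
    \ge\Phi(r),
\]
where the last step is the tangent line bound $e^{-\sigma_y}\ge e^{-r_y}(1+r_y-\sigma_y)$. As $h(1)=1-f(n\mathbf{p},n\mathbf{q},1/n)/n$, maximizing over $r$ and using~\eqref{eq:max} gives $f(n\mathbf{p},n\mathbf{q},1/n)\le n\eta$. \qed

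\medskip
It remains to prove the three lemmas.

\subsubsection{Proof of Lemma~\ref{lmm:free}}

The difference $\Ms(G)-\Ms(G-v)$ is $0$ or $1$. A matching of $G$ with $\Ms(G-v)+1$ edges is the same thing as an edge $vw$ together with a maximum matching of $G-v$ that misses $w$. This proves~(i).

For (ii), take a maximum matching of $G-v$ that misses $w$. If it is maximum in $G$, we are done. Otherwise it has an augmenting path in $G$, by Berge's lemma that a matching is maximum if and only if it has no such path~\cite{Ber57}. The only unmatched nodes on this path are its two ends, and they lie on opposite sides because the path has odd length. One end is $v$, since $G-v$ contains no augmenting path. So $w$ is not on the path, and augmenting gives a maximum matching of $G$ that misses $w$. \qed

\subsubsection{Proof of Lemma~\ref{lmm:derivatives}}

Let $m_k(\theta)$ be the mean of $\Ms(G)$ given that the vector of node counts equals $k$. To differentiate it, let each demand node $w$ use its own parameter $\theta_w$ for its edges. The law of $G-w$ does not depend on $\theta_w$, and Lemma~\ref{lmm:free}(i) gives
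\[
    \E[\Ms(G)\mid G-w]=\Ms(G-w)+1-\exp\bigg(-\theta_w\sum_v c_{x(v)\,y(w)}\bigg),
\]
where $v$ ranges over the free supply nodes of $G-w$. Take expectations, differentiate in $\theta_w$, set all the parameters equal to $\theta$, and sum over $w$. This gives
\begin{align}\label{eq:russo}
    \theta\,m_k'(\theta)=\E\bigg[\sum_wR_{y(w)}(G-w)\,e^{-R_{y(w)}(G-w)}\;\bigg|\;k\bigg].
\end{align}
In particular, $m_k(\theta)$ and $\theta\,m_k'(\theta)$ both lie between $0$ and the total number of nodes. Now $f$ is the average of $m_k(\theta)$ with Poisson weights. This series and its termwise derivatives therefore converge locally uniformly, so $f$ is continuously differentiable and may be differentiated term by term.

For $N\sim\Pois(\lambda)$ and any $\varphi$ of at most linear growth, the Poisson weights satisfy
\[
    \frac{\mathrm{d}}{\mathrm{d}\lambda}\E[\varphi(N)]=\E[\varphi(N+1)-\varphi(N)],
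    \qquad
    \E[N\varphi(N-1)]=\lambda\,\E[\varphi(N)] .
\]
By the first identity, $\partial f/\partial P_x$ and $\partial f/\partial Q_y$ are the expected gains in $\Ms$ from attaching one node of the corresponding type. The gain is $0$ if that node is free and $1$ otherwise, so~\eqref{eq:attach} gives the first two formulas. By the second identity, every bounded function $\varphi$ of the graph that depends only on its edges and types, and not on node labels, satisfies
\begin{align}\label{eq:mecke}
    \E\bigg[\sum_{w:\,y(w)=y}\varphi(G-w)\bigg]=Q_y\,\E[\varphi(G)] .
\end{align}
Averaging~\eqref{eq:russo} over $k$ and applying~\eqref{eq:mecke} with $\varphi=R_y\,e^{-R_y}$ gives the third formula. \qed

\subsubsection{Proof of Lemma~\ref{lmm:sandwich}}

By~\eqref{eq:attach} and~\eqref{eq:mecke}, the expected number of free demand nodes of type $y$ is $Q_y\,\E[e^{-R_y}]$. Hence $\E[L_x]=\E[Z_x]$, and the first inequality is Jensen's.

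For the second, attach a supply node $v$ of type $x$ to $G$. It is free with probability $\E[e^{-L_x}]$. Let $\widetilde G$ be the graph obtained from $G$ by deleting the neighbors of $v$; neither $G$ nor $\widetilde G$ contains $v$. By Poisson thinning,
\[
    \widetilde G\sim\calG(P,\widetilde Q,\theta),\qquad\text{where }\widetilde Q_y\triangleq Q_y\,e^{-\theta c_{xy}},
\]
and $G$ arises from $\widetilde G$ by attaching, for each $y$, an independent $\Pois(Q_y-\widetilde Q_y)$ number of demand nodes of type $y$. These are the neighbors of $v$.

Call such a neighbor \emph{available} if it is free when it alone is put back into $\widetilde G$. Given $\widetilde G$, this depends only on the neighbor's own edges. So, by~\eqref{eq:attach}, the number of available neighbors is conditionally Poisson with mean
\[
    W\triangleq\sum_y(Q_y-\widetilde Q_y)\,e^{-R_y(\widetilde G)} .
\]
By Lemma~\ref{lmm:free}(ii), an available neighbor stays free as the other neighbors are put back one at a time. It is therefore free in $G$, and then $v$ is not free, by Lemma~\ref{lmm:free}(i). Consequently,
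\begin{align}\label{eq:two-step}
    \E\big[e^{-L_x}\big]\le\Prob(\text{no neighbor of $v$ is available})=\E\big[e^{-W}\big].
\end{align}

We finish by replacing $W$ with $Z_x$, in two steps. First, replace each coefficient $Q_y-\widetilde Q_y$ by $\theta c_{xy}Q_y$. This changes $W$ by at most $\sum_yQ_y(\theta c)^2/2\le c^2\theta$, and so changes $e^{-W}$ by at most $\min(1,c^2\theta)\le c\sqrt\theta$. Second, replace $\widetilde G$ by $G$. The two graphs have the same law given their node counts, so the mean of a $[0,1]$-valued function changes by at most the total variation distance $d$ between the laws of the two vectors of demand counts. The Hellinger bound, verified in Appendix~\ref{app:hellinger}, gives
\begin{align}\label{eq:hellinger}
    d^2\le\sum_y\Big(\sqrt{Q_y}-\sqrt{\smash[b]{\widetilde Q_y}}\Big)^2 .
\end{align}
The right-hand side equals $\sum_yQ_y(1-e^{-\theta c_{xy}/2})^2\le c^2\theta$, so $d\le c\sqrt\theta$. Thus $\E[e^{-W}]\le\E[e^{-Z_x}]+2c\sqrt\theta$, and~\eqref{eq:two-step} completes the proof. \qed

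\appendix

\section{Table of Notation}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
    \hline
    \textbf{Symbol} & \textbf{Meaning}\\
    \hline
    $\mathbf{p}$, $\mathbf{q}$ & Laws of a supply type and of a demand type\\
    $c_{xy}$, $c$ & Connection rates and their maximum\\
    $\Ms(G)$ & Number of edges in a maximum matching of $G$\\
    $F(t)$, $\Phi(r)$ & The objective, before and after substituting $r_y=M_yt_y$\\
    $\eta$ & $1-\max F$\\
    $\calG(P,Q,\theta)$, $f(P,Q,\theta)$ & The Poisson market and its expected matching size\\
    $e^{-L_x}$, $e^{-R_y}$ & Chance, given $G$, that an attached supply or demand node is free\\
    $Z_x$ & $\theta\sum_yc_{xy}\,Q_y\,e^{-R_y}$\\
    \hline
\end{tabular}
\end{center}

\section{Supplementary proof for Section~\ref{sec:analysis}}\label{app:hellinger}

We verify the standard bound~\eqref{eq:hellinger}. Let $\mu$ and $\widetilde\mu$ be the mass functions of two vectors of independent Poisson variables with means $Q$ and $\widetilde Q$. Summing the exponential series in each coordinate gives
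\[
    \rho\triangleq\sum_k\sqrt{\mu(k)\,\widetilde\mu(k)}
    =\exp\bigg(-\frac12\sum_y\Big(\sqrt{Q_y}-\sqrt{\smash[b]{\widetilde Q_y}}\Big)^2\bigg).
\]
Write $|\mu-\widetilde\mu|=\big|\sqrt\mu-\sqrt{\widetilde\mu}\,\big|\,\big(\sqrt\mu+\sqrt{\widetilde\mu}\,\big)$. By the Cauchy--Schwarz inequality,
\[
    d^2=\bigg(\frac12\sum_k|\mu(k)-\widetilde\mu(k)|\bigg)^2\le\frac14(2-2\rho)(2+2\rho)=1-\rho^2\le-2\ln\rho ,
\]
which is~\eqref{eq:hellinger}. \qed

\end{document}
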